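\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Poisson averages and hyperbolic motions]
{Poisson averages and hyperbolic motions:\\
a short proof for the $N$-body problem}
\author{Claude}
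\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maderna and Venturelli showed that the Newtonian $N$-body problem has
hyperbolic motions with any initial configuration, any limit shape
without collisions and any positive energy.
We give a short proof that does not assume Marchal's Theorem.
The motion is a minimizer of the renormalized action of Polimeni and
Terracini. To exclude collisions, we displace one body parallel to a
fixed plane and average the action against the Poisson kernel of a
half-space. This proves Marchal's Theorem in every dimension at least
two, with no blow-up, no asymptotic analysis of collisions and no
reduction to isolated ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider $N\geq 2$ point masses $m_1,\dots,m_N>0$ attracting each
other according to Newton's law in a Euclidean space $E$, whose norm is
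written $\abs{\,\cdot\,}$. Let us fix the notation.
A configuration is a vector $x=(r_1,\dots,r_N)\in E^N$, and its mutual
distances are $r_{ij}=\abs{r_i-r_j}$.
The space $E^N$ carries the mass inner product, with norm
$\norm{x}^2=\sum_i m_i\abs{r_i}^2$.
The \emph{Newtonian potential}
\[
U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}}
\]
is a continuous function from $E^N$ to $(0,+\infty]$, finite exactly on
the open set $\Omega$ of configurations without collisions.
A \emph{motion} is a solution in $\Omega$ of $\ddot x=\nabla U(x)$,
the gradient being that of the mass inner product.
Its energy $h=\frac12\norm{\dot x}^2-U(x)$ is constant.

The motions studied here form one of the classes in Chazy's description
of final evolutions \cite{Cha}.

\begin{definition}
A motion is hyperbolic if it is defined for all large $t$ and
$\dot x(t)$ converges, as $t\to+\infty$, to an element of $\Omega$.
\end{definition}

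\subsection{Existence of hyperbolic motions}

Whether the initial configuration and the limit shape of a hyperbolic
motion can both be prescribed was asked in \cite{MadVen1}.
Maderna and Venturelli answered the question in \cite{MadVen2} with the
following theorem. Our purpose is to give a simpler proof of it.

\begin{theorem}[2020, Maderna--Venturelli]
\label{thm-main}
Assume $\dim E\geq 2$. Let $x_0\in E^N$, let $a\in\Omega$ with
$\norm{a}=1$, and let $h>0$.
Then there is a continuous curve $x:[0,+\infty)\to E^N$ with $x(0)=x_0$
whose restriction to $(0,+\infty)$ is a hyperbolic motion of energy $h$,
and which satisfies
\[
x(t)=\sqrt{2h}\,t\,a+o(t)\quad\text{as}\quad t\to+\infty.
\]
\end{theorem}

Collisions are allowed in $x_0$. The choice $x_0=0$ gives the following
consequence, also due to \cite{MadVen2}.

\begin{corollary}
\label{cor-angular}
If $\dim E\geq 2$, every element of $\Omega$ is the limit velocity of a
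hyperbolic motion whose angular momentum vanishes.
\end{corollary}

\subsection{Other proofs}

The original proof finds the motion as a calibrating curve of a viscosity
solution of the Hamilton--Jacobi equation. It relies on the estimates for
the action potential in \cite{Mad}, and on theorems of von Zeipel,
Marchal--Saari and Chazy.
Liu, Yan and Zhou \cite{LYZ} later gave a proof based on uniform length
and angle estimates for geodesics, and Yu \cite{Yu} treated homogeneous
potentials.
The simplest proof known to us is that of Polimeni and Terracini
\cite{PolTer}. They subtract from the action its divergent part, and
minimize directly among curves defined on a half-line.

As far as we know, all existing proofs take as given Marchal's Theorem,
which says that action minimizers have no collisions at interior times.
Much of the difficulty lies there.
Marchal's idea \cite{Mar} is to displace one of the colliding bodies and
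to show that the action decreases on average over the displacements.
The complete proofs by Chenciner \cite{Che} and by Ferrario and Terracini
\cite{FerTer} need three further steps: a reduction to isolated
collisions, asymptotic estimates of Sundman type, and a blow-up to a
homothetic parabolic solution.

When $\dim E\geq 3$ these steps can be skipped. The function $1/\abs{z}$
is then superharmonic, so averaging over a sphere increases none of the
terms of $U$, whatever the other bodies are doing.
Assouline and Mazzucchelli \cite{AssMaz} give a direct proof of this kind
for free time minimizers.
In the plane, however, $1/\abs{z}$ is strictly subharmonic away from the
origin. Averaging over a circle or a disk increases the potential at a
distance, and precise information about the collision is needed to
control this loss.

The new point of this paper is that the loss disappears if the
displacement is distributed according to the Poisson kernel.
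With this distribution no term of $U$ increases, in any dimension at
least two. The distribution has infinite variance, but after a truncation
the cost of averaging at scale $\eps$ is only $O(\eps)$.
At a collision the gain is much larger than $\eps$, simply because the
velocity is square integrable. This is the content of
Sect.~\ref{s-average}.

In Sect.~\ref{s-proofs} we construct the motion. The method there is that
of Polimeni and Terracini, shortened by the use of a single pointwise
inequality for both coercivity and lower semicontinuity.
The two sections together use nothing beyond Poisson's formula, basic
integration theory, weak compactness in $L^2$ and the Euler--Lagrange
equation.

\subsection{The geometric viewpoint}

For an absolutely continuous curve $\gamma:[t_1,t_2]\to E^N$ we write
\[
\calA_L(\gamma)=\int_{t_1}^{t_2}
\Big(\tfrac12\norm{\dot\gamma}^2+U(\gamma)\Big)\,dt,
\qquad
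\calA_{L+h}(\gamma)=\calA_L(\gamma)+h\,(t_2-t_1).
\]
Both may be infinite. The infimum of $\calA_{L+h}$ over the curves of any
duration joining two configurations $x$ and $y$ is denoted $\phi_h(x,y)$.
It is the Jacobi--Maupertuis distance of level $h$.
Our proof also yields the stronger, geometric form of the theorem given
in \cite{MadVen2}.

\begin{theorem}
\label{thm-rays}
The curve in Theorem \ref{thm-main} can be chosen so that
\[
\calA_{L+h}(x|_{[t,t']})=\phi_h(x(t),x(t'))<+\infty
\quad\text{for all}\quad 0\leq t<t'.
\]
When parametrized by its action, it is therefore a geodesic ray of
$\phi_h$ issuing from $x_0$ with asymptotic direction $a$.
\end{theorem}

\section{Poisson averages of the action}
\label{s-average}

From now on $\dim E\geq 2$, and $P$ is a fixed two-dimensional linear
subspace of $E$. We use the convention $1/0=+\infty$.

\subsection{The Poisson kernel}

For $\eps>0$, let $\mu_\eps$ be the measure on $P$ given by
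\[
d\mu_\eps(s)=\frac{\eps\,ds}{2\pi\,(\abs{s}^2+\eps^2)^{3/2}}\,,
\]
where $ds$ is the area element. It is invariant under $s\mapsto -s$.
We recall the classical representation of harmonic functions in a
half-space of $P\times\R\simeq\R^3$.

\begin{theorem*}[Poisson's formula, {\cite[Chapter 7]{ABR}}]
If $f$ is bounded and continuous on $P\times[0,+\infty)$, and harmonic in
the interior, then for every $\eps>0$
\[
f(0,\eps)=\int_P f(s,0)\,d\mu_\eps(s).
\]
\end{theorem*}

Taking $f=1$ shows that $\mu_\eps$ is a probability measure.
We need two more properties of it. The first is a form of the method of
images in electrostatics.

\begin{lemma}
\label{lem-kernel}
For all $\eps>0$, $z\in E$ and $\lambda\in\R$ we have
\begin{gather}
\label{eq-soft}
\int_P\frac{d\mu_\eps(s)}{\abs{z+\lambda s}}
\leq\frac{1}{\sqrt{\abs{z}^2+\lambda^2\eps^2}}\,,\\
\label{eq-moment}
\int_P\min(\abs{s}^2,1)\,d\mu_\eps(s)\leq 2\eps.
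\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq-soft} is trivial for $\lambda=0$. Otherwise,
replacing $z$ by $z/\lambda$, we may assume $\lambda=1$.
Write $z=p+q$ with $p\in P$ and $q\perp P$, and let $c>\abs{q}$.
The function $f(s,u)=(\abs{p+s}^2+(c+u)^2)^{-1/2}$ is the Newtonian
potential in $P\times\R$ of a unit mass at $(-p,-c)$.
It is thus harmonic and bounded for $u\geq 0$, and Poisson's formula
gives
\[
\int_P\frac{d\mu_\eps(s)}{\sqrt{\abs{p+s}^2+c^2}}
=\frac{1}{\sqrt{\abs{p}^2+(c+\eps)^2}}
\leq\frac{1}{\sqrt{\abs{z}^2+\eps^2}}\,.
\]
Letting $c$ decrease to $\abs{q}$, we get \eqref{eq-soft} by monotone
convergence.

The distribution of $\rho=\abs{s}$ has density
$\eps\rho\,(\rho^2+\eps^2)^{-3/2}\leq\eps\rho^{-2}$.
Since $\int_0^\infty\min(\rho^2,1)\,\rho^{-2}\,d\rho=2$,
this proves \eqref{eq-moment}.
\end{proof}

\subsection{Curves of finite action}

The following fact is well known, see \cite{Mad}. The idea of proving it
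with a random curve appears in \cite{AssMaz}.

\begin{lemma}
\label{lem-finite}
Any two configurations $x,y\in E^N$ are joined by a curve
$\gamma:[0,1]\to E^N$ with $\calA_L(\gamma)<+\infty$.
\end{lemma}

\begin{proof}
Let $\eta(t)=(t(1-t))^{2/3}$, so that $\dot\eta^2$ and $1/\eta$ are
integrable on $[0,1]$. For $s\in P$, the curve
\[
\gamma_s(t)=(1-t)\,x+t\,y+\eta(t)\,(s,2s,\dots,Ns)
\]
joins $x$ to $y$ and has square integrable velocity.
By \eqref{eq-soft} with $\lambda=(i-j)\,\eta(t)$,
\[
\int_P\int_0^1U(\gamma_s(t))\,dt\,d\mu_1(s)
\leq\sum_{i<j}m_im_j\int_0^1\frac{dt}{\eta(t)}<+\infty.
\]
Hence $\calA_L(\gamma_s)$ is finite for almost every $s$.
\end{proof}

\subsection{Marchal's Theorem}

\begin{theorem}[2002, Marchal \cite{Mar}; see also \cite{Che,FerTer}]
\label{thm-marchal}
Let $\gamma:[t_1,t_2]\to E^N$ have finite action, and minimize $\calA_L$
among the absolutely continuous curves on $[t_1,t_2]$ with the same
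endpoints. Then $\gamma(t)\in\Omega$ for $t_1<t<t_2$.
\end{theorem}

\begin{proof}
Write $\gamma=(r_1,\dots,r_N)$ and suppose that there is a collision at
an interior time. After translating time and relabelling the bodies, we
have $t_1<0<t_2$ and $r_1(0)=r_2(0)$.
Fix a smooth function $\eta$ that vanishes at $t_1$ and $t_2$ and equals
$1$ near $0$. For $s\in P$ define
\[
\gamma_s=(r_1+\eta s,\,r_2,\dots,r_N),
\qquad
W(s)=\int_{t_1}^{t_2}U(\gamma_s)\,dt\in[0,+\infty].
\]
Note that $W(0)$ is finite. We bound the average of $W$ from below and
from above.

By minimality,
$\calA_L(\gamma_s)+\calA_L(\gamma_{-s})\geq 2\calA_L(\gamma)$.
In the kinetic part the terms linear in $s$ cancel, and we are left with
\[
\tfrac12\big(W(s)+W(-s)\big)\geq W(0)-k\abs{s}^2,
\qquad k=\frac{m_1}{2}\int_{t_1}^{t_2}\dot\eta^2\,dt.
\]
We use this for $\abs{s}\leq 1$, and for $\abs{s}>1$ we use only
$W\geq 0$. With $C=\max(k,W(0))$, we obtain for all $s\in P$
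\[
\tfrac12\big(W(s)+W(-s)\big)\geq W(0)-C\min(\abs{s}^2,1).
\]
Since $\mu_\eps$ is a symmetric probability measure, \eqref{eq-moment}
gives
\begin{equation}
\label{eq-lower}
\int_PW\,d\mu_\eps\geq W(0)-2C\eps.
\end{equation}

Now take $\eps$ so small that $\eta=1$ on $[0,\eps^2]$.
By \eqref{eq-soft}, at each time $t$ the average of $1/\abs{r_1+\eta s-r_j}$
is at most $1/r_{1j}$, for every $j\geq 2$. When $j=2$ and
$t\in[0,\eps^2]$, it is also at most $1/\eps$.
The other terms of $U(\gamma_s)$ do not depend on $s$.
Exchanging the integrals of these nonnegative functions, we find
\begin{equation}
\label{eq-upper}
\int_PW\,d\mu_\eps\leq
W(0)-m_1m_2\int_0^{\eps^2}\Big(\frac{1}{r_{12}}-\frac1\eps\Big)\,dt.
\end{equation}
Together, \eqref{eq-lower} and \eqref{eq-upper} say that
\begin{equation}
\label{eq-key}
\frac1\eps\int_0^{\eps^2}\frac{dt}{r_{12}}\leq 1+\frac{2C}{m_1m_2}
\end{equation}
for all small $\eps$.
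But $r_{12}(0)=0$, so for $t\in[0,\eps^2]$ the Cauchy--Schwarz inequality
gives
\[
r_{12}(t)\leq\eps\,\omega(\eps),
\qquad
\omega(\eps)=\Big(\int_0^{\eps^2}\abs{\dot r_1-\dot r_2}^2\,dt\Big)^{1/2}.
\]
The left side of \eqref{eq-key} is therefore at least $1/\omega(\eps)$.
Since $\dot\gamma$ is square integrable, $\omega(\eps)\to 0$ as
$\eps\to 0$. This is a contradiction.
\end{proof}

\begin{remark}
In the planar case, Marchal averages over a disk, with the measure
obtained by projecting the uniform measure of a sphere orthogonally onto
the plane (see \cite{Che}).
The measure $\mu_\eps$ is obtained by projecting it from the center of
the sphere, placed at height $\eps$ above the plane.
\end{remark}

\section{Proof of the main results on hyperbolic motions}
\label{s-proofs}

We fix $x_0$, $a$ and $h$ as in Theorem \ref{thm-main}, and we set
$b=\sqrt{2h}\,a$. Thus $b=(b_1,\dots,b_N)\in\Omega$ and
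$h=\frac12\norm{b}^2$.

\subsection{The renormalized action}

\begin{notation}
Let $\calX$ be the set of locally absolutely continuous curves
$x:[0,+\infty)\to E^N$ with $x(0)=x_0$ for which
\[
e(x)=\Big(\int_0^\infty\norm{\dot x-b}^2\,dt\Big)^{1/2}
\]
is finite. Following \cite{PolTer}, we define for $x\in\calX$
\[
J(x)=\tfrac12\,e(x)^2+
\int_0^\infty\Big(U(x(t))-\frac{U(b)}{1+t}\Big)\,dt.
\]
\end{notation}

\begin{lemma}
\label{lem-min}
The functional $J$ is well defined with values in $(-\infty,+\infty]$,
and it attains a finite minimum on $\calX$.
\end{lemma}

\begin{proof}
For $x\in\calX$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq-drift}
\norm{x(t)-(1+t)\,b}\leq\norm{x_0-b}+e(x)\sqrt t.
\end{equation}
The convexity of $r\mapsto 1/r$ and the triangle inequality give, for
$z,w\in E$ with $w\neq 0$,
\[
\frac1{\abs{z}}-\frac1{\abs{w}}\geq-\frac{\abs{z-w}}{\abs{w}^2}\,.
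\]
We apply this to $z=r_i(t)-r_j(t)$ and $w=(1+t)(b_i-b_j)$, multiply by
$m_im_j$ and sum over $i<j$. Using \eqref{eq-drift} we get
\begin{equation}
\label{eq-minorant}
U(x(t))-\frac{U(b)}{1+t}\geq-K\,\frac{1+e(x)}{(1+t)^{3/2}}
\quad\text{for all}\quad t\geq 0,
\end{equation}
where $K$ depends only on $x_0$, $b$ and the masses.
The right side is integrable. Hence $J$ is well defined and
\begin{equation}
\label{eq-coercive}
J(x)\geq\tfrac12\,e(x)^2-2K\,(1+e(x)).
\end{equation}
Moreover $J$ is finite on the curve that goes from $x_0$ to $2b$ during
$[0,1]$ as in Lemma \ref{lem-finite}, and equals $(1+t)\,b$ afterwards.
So $\inf J$ is a real number.

Let $(x_n)$ be a minimizing sequence. By \eqref{eq-coercive} the numbers
$e(x_n)$ are bounded, so we may assume that $\dot x_n-b$ converges weakly
in $L^2$ to some $v$. The curve
\[
x(t)=x_0+t\,b+\int_0^tv
\]
belongs to $\calX$, satisfies $e(x)\leq\liminf e(x_n)$, and is the
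pointwise limit of the $x_n$. In particular $U(x_n(t))\to U(x(t))$ for
every $t$. By \eqref{eq-minorant} the functions $U(x_n(t))-U(b)/(1+t)$
have a common integrable lower bound, so Fatou's Lemma applies to them.
We conclude that $J(x)\leq\liminf J(x_n)=\inf J$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-rays}}

Let $x$ be a minimizer of $J$. Since $J(x)$ is finite, $x$ has finite
action on every compact interval. We show that it has all the required
properties.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-rays}]
We begin with the minimizing property. For every $y\in\calX$ we have
$\frac12\norm{\dot y-b}^2=\frac12\norm{\dot y}^2+h-\inner{b}{\dot y}$,
and so
\begin{equation}
\label{eq-limit}
J(y)=\lim_{t\to+\infty}\Big[\calA_{L+h}(y|_{[0,t]})
-\inner{b}{y(t)-x_0}-U(b)\log(1+t)\Big].
\end{equation}
Let $T,\tau>0$, and let $\gamma:[0,\tau]\to E^N$ be a curve of finite
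action from $x_0$ to $x(T)$. Define $y\in\calX$ by $y=\gamma$ on
$[0,\tau]$ and $y(\tau+t)=x(T+t)$ for $t\geq 0$.
The bracket in \eqref{eq-limit} for $y$ at time $\tau+t$, minus the
bracket for $x$ at time $T+t$, equals
\[
\calA_{L+h}(\gamma)-\calA_{L+h}(x|_{[0,T]})
-U(b)\log\frac{1+\tau+t}{1+T+t}\,.
\]
Letting $t\to+\infty$ we obtain
\begin{equation}
\label{eq-ray}
\calA_{L+h}(\gamma)-\calA_{L+h}(x|_{[0,T]})=J(y)-J(x)\geq 0.
\end{equation}
Thus $x|_{[0,T]}$ realizes $\phi_h(x_0,x(T))$ for every $T$.
A subarc of a minimizing curve is minimizing, so the identity in
Theorem \ref{thm-rays} holds.

Next we show that $x$ is a motion. The case $\tau=T$ of \eqref{eq-ray}
says that $x|_{[0,T]}$ satisfies the hypothesis of Theorem
\ref{thm-marchal}. As $T$ is arbitrary, $x(t)\in\Omega$ for all $t>0$.
We may therefore differentiate the action along smooth variations with
compact support in $(0,+\infty)$, which gives $\ddot x=\nabla U(x)$ there
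in the sense of distributions. The right side is continuous, so $x$ is a
classical solution for $t>0$.

Finally, \eqref{eq-drift} gives $x(t)=t\,b+O(\sqrt t)$ as $t\to+\infty$.
Since $b\in\Omega$ and $\nabla U$ is homogeneous of degree $-2$,
\[
\ddot x(t)=t^{-2}\,\nabla U(x(t)/t)=O(t^{-2}).
\]
Hence $\dot x(t)$ has a limit, which must be $b$ because $x(t)/t\to b$.
The motion is hyperbolic, and since $U(x(t))\to 0$ its energy is
$\frac12\norm{b}^2=h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-angular}]
Any $b\in\Omega$ can be written $\sqrt{2h}\,a$ with $h>0$ and
$\norm{a}=1$. Let $x$ be the curve constructed above with $x_0=0$.
Its angular momentum $c=\sum_im_i\,r_i\wedge\dot r_i$ is constant for
$t>0$, and $\abs{c}\leq\norm{x}\,\norm{\dot x}$. Therefore
\[
\tau\abs{c}\leq\int_0^\tau\norm{x}\,\norm{\dot x}\,dt
\leq\Big(\int_0^\tau\norm{\dot x}\,dt\Big)^2
\leq\tau\int_0^\tau\norm{\dot x}^2\,dt.
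\]
Dividing by $\tau$ and letting $\tau\to 0$ gives $c=0$.
\end{proof}

\section{An open question on symmetric minimizers}

In the proof of Theorem \ref{thm-marchal}, one body is displaced
independently of the others. This is not always possible when the action
is minimized among loops invariant under a finite group.
Ferrario and Terracini \cite{FerTer} exclude collisions in that setting,
by blow-up, under a hypothesis on the group called the rotating circle
property. A rotating circle spans a plane, which is a natural candidate
for $P$. We have not examined this case.

\begin{question}
Can Poisson averages replace the blow-up for all groups with the rotating
circle property?
\end{question}

\end{document}
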